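# Deciding regularity of hairpin completions in quartic time

Claude

*Autonomous unpublished manuscript*

## 1. Previous and new results

Let Σ be a finite alphabet with an involution, extended to words by $\overline{a_1\cdots a_k}=\bar a_k\cdots\bar a_1$, and let κ ≥ 1. The *hairpin completion* of $L_1$ and $L_2$ is

$$H=\{\gamma\alpha\beta\bar\alpha\bar\gamma:\ |\alpha|=\kappa,\ \ \gamma\alpha\beta\bar\alpha\in L_1\ \text{ or }\ \alpha\beta\bar\alpha\bar\gamma\in L_2\}.$$

Allowing |α| ≥ κ gives the same language. The input consists of complete DFAs $\mathcal A_1,\mathcal A_2$ for $L_1$ and $\overline{L_2}$, with $n_1$ and $n_2$ states. Put $n=\max(n_1,n_2)$. The question, posed in [1], is whether H is regular.

Diekert, Kopecki and Mitrana gave a polynomial algorithm [2]. The best time bounds I know of are those of [3], shown below. The problem is NL-complete [4].

**Theorem 1.** Regularity of H can be decided deterministically in time $O(\kappa|\Sigma|\,n_1^2n_2^2)$ on a RAM.

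For fixed Σ and κ, the setting of [3], this gives:

| Case | Previous bound [3] | Theorem 1 |
|---|---|---|
| general | $O(n^8)$ | $O(n^4)$ |
| $L_1=\overline{L_2}$ | $O(n^6)$ | $O(n^4)$ |
| $L_2=\emptyset$ | $O(n^2)$ | $O(n^2)$ |

**Theorem 2.** For every fixed κ, the following hold over a fixed alphabet.

(a) Intersection emptiness of four n-state binary DFAs reduces in linear time to regularity of H, with $n_1,n_2=O(n)$. For two DFAs it reduces to the case $L_2=\emptyset$.

(b) If $L_1,L_2$ are given by NFAs, regularity of H is PSPACE-complete, even when $L_2=\emptyset$.

By (a), lowering the exponent in the first or last row would beat the product construction for DFA intersection. I know of no such algorithm; see [5] for the history. I claim no unconditional time lower bound, and no matching reduction for the middle row. I do not invoke the Strong Exponential Time Hypothesis, whose refutation was recently announced (see [6]). Part (b) confirms a conjecture of [3].

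The method also answers the open question in [3] about the *hairpin lengthening* [7]. This is the language $\Lambda=\Lambda_R\cup\Lambda_L$, where |α| = κ and

$$\Lambda_R=\{\delta\gamma\alpha\beta\bar\alpha\bar\gamma:\delta\gamma\alpha\beta\bar\alpha\in L_1\},\qquad \Lambda_L=\{\gamma\alpha\beta\bar\alpha\bar\gamma\delta:\alpha\beta\bar\alpha\bar\gamma\delta\in L_2\}.$$

**Theorem 3.** For regular $L_1,L_2$, regularity of Λ is decidable.

I recall that the one-sided case of Theorem 3 is treated in [8], and claim no novelty for that case.

**Approach.** The algorithm of [3] builds an automaton with $O(n^4)$ states and spends quadratic time on its cycles. I keep that automaton (the stem graph below), the graph G, and the periodicity condition of Test 2 from [3]. The main new fact is that regularity forces the relevant components of G itself to be simple cycles. Since G has only $n_1n_2$ vertices, we can afford to examine all pairs of positions on these cycles.

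## 2. The coloured graph

Let $\mathcal A_i$ have state set $Q_i$, initial state $q_{0i}$ and final states $F_i$. Put $m=n_1n_2$. The graph G has vertex set $Q=Q_1\times Q_2$ and, for all p, q, a, the edge

$$(p,\ q\cdot\bar a)\xrightarrow{a}(p\cdot a,\ q).$$

It has m edges per letter. Paths may repeat vertices, and the vertices of a path P have positions 0, …, |P|. Determinism gives:

**(D)** Given the label of a path, the first coordinate at one position determines all later first coordinates. The second coordinate at one position determines all earlier second coordinates.

In particular, a path is determined by its label and its ends. Every word labels exactly one path from a *source* in $\{q_{01}\}\times Q_2$ to a *sink* in $Q_1\times\{q_{02}\}$.

Call (p,q) *red* if $p\in F_1$ and *blue* if $q\in F_2$. A vertex may have both colours. On the source–sink path of a word, a position is red iff the prefix before it is in $L_1$. It is blue iff the suffix after it is in $L_2$.

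For a finite path P define:

- b(P), the distance from its start to its first blue vertex (∞ if there is none);
- r(P), the distance from its last red vertex to its end (∞ if there is none);
- s(P), the largest |u| such that its label has the form $uw\bar u$.

Call P a *hairpin* if min(b,r) + κ ≤ s. Its *stem* is then the prefix of its label of length min(b,r) + κ. By the definitions, **a word is in H iff its source–sink path is a hairpin**.

Exchanging the two DFAs reverses G, bars its labels and exchanges the colours. I call this *mirror symmetry*.

The *pair graph* has vertex set Q × Q. It has an edge $(X,Y)\xrightarrow{a}(X',Y')$ whenever $X\xrightarrow{a}X'$ and $Y'\xrightarrow{\bar a}Y$ in G, so it has $|\Sigma|m^2$ edges. A path in it with label u is a pair (U,W) of paths X → X′ and Y′ → Y, labelled $u$ and $\bar u$.

A pair (X,Y) is *free* if X is not blue and Y is not red. A path of pairs is free if all its pairs are.

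**Lemma 4.** Let (U,W) be a free path ending at (X′,Y′), and let P be a path from X′ to Y′. Then UPW is a hairpin iff P is.

*Proof.* A path is a hairpin iff it has a blue vertex within distance s − κ of its start, or a red vertex within that distance of its end. Here s(UPW) = |U| + s(P), U has no blue vertex, and W has no red vertex. ∎

## 3. A criterion for regularity

An *anchor* is a pair that is reachable by a free path from a (source, sink) pair and lies on a nonempty closed free path.

A *frame* (U,P,W) consists of a nonempty closed free path (U,W) at an anchor (X,Y) and a path P from X to Y. Write v for the label of U. By Lemma 4, whether $U^iPW^j$ is a hairpin depends only on i − j. Define $f:\mathbb Z\to\{0,1\}$ by letting f(i−j) = 1 iff it is.

A *line* is a bi-infinite path that repeats a closed path U without blue vertices on the far left, and a closed path W without red vertices on the far right. For a line define:

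- $t_b$, the first blue position (+∞ if none);
- $t_r$, the last red position (−∞ if none);
- λ, the supremum of all t such that the label to the left of t has period |U|;
- μ, the infimum of all t such that the label to the right of t has period |W|.

Replacing U or W by a power does not change λ or μ. The line is *blue-good* if $t_b$ is finite and $t_b+\kappa\le\lambda$. It is *red-good* if $t_r$ is finite and $t_r-\kappa\ge\mu$.

The line of a frame is ⋯UUPWW⋯, with P on the interval [0,|P|]. Suppose $U^iPW^j$ occupies [x,y], and let k ≥ 0. Then:

**(P)** The label on [x,x+k] is a prefix of $v^\omega$ iff x + k ≤ λ. The bar of the label on [y−k,y] is a prefix of $v^\omega$ iff y − k ≥ μ.

**Lemma 5.** Consider a frame and its line.

(a) As k → −∞, f(k) is eventually 1 if the line is blue-good, and eventually 0 otherwise. The same holds for k → +∞ and red-goodness.

(b) Suppose the line is good for both colours. The segment $U^iPW^j$ on [x,y] fails to be a hairpin iff
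$$2(t_r-\kappa)<x+y<2(t_b+\kappa).$$

(c) Let P be a hairpin. If its stem is a prefix of $v^\omega$, the line is good for some colour. If the line is blue-good, the stem is a prefix of $v^\omega$.

*Proof.* (a) For large j, $r(PW^j)$ exceeds half the length, so only blue vertices matter. If $t_b=\infty$, there are none. Otherwise $b=t_b$ for large j, and the barred label begins with $v^j$. So b + κ ≤ s iff the first $t_b+\kappa$ letters form a prefix of $v^\omega$. Now apply (P). The other half is the mirror image.

(b) Put $k=\min(t_b-x,\ y-t_r)+\kappa$. By (P), the first k letters and the bar of the last k letters are both prefixes of $v^\omega$. If 2k ≤ y − x, then s ≥ k = min(b,r) + κ, so the segment is a hairpin. Conversely, a hairpin has min(b,r) + κ = k and 2k ≤ y − x. Finally, 2k > y − x is equivalent to the displayed inequalities.

(c) For the first claim, apply (P) at the left end if b ≤ r, and at the right end otherwise. For the second, the stem has length at most $t_b+\kappa\le\lambda$. ∎

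**Proposition 6.** H is regular iff f is constant for every frame.

*Proof.* Suppose H is regular. Let u label a free path from a (source, sink) pair to the anchor of a frame, and let w label P. By Lemma 4,

$$f(i-j)=1\iff uv^iw\bar v^j\bar u\in H.$$

The states of a DFA for H after reading $uv^i$ are eventually periodic in i. Every integer is a difference i − j with i arbitrarily large, so f is periodic on all of ℤ. By Lemma 5(a), it is constant.

Conversely, suppose every f is constant. For an anchor (X,Y), let $H_{XY}$ be the set of labels of hairpins from X to Y. Fix a nonempty closed free path (U,W) at this anchor. A path P from X to Y is then a hairpin iff its line is blue-good.

A finite automaton can guess P and compare its label with $v^\omega$ until κ steps after the first blue vertex. If P ends earlier, the outcome depends only on the step counter and on |P| mod |v|, because the continuation $W^\omega$ is fixed. So $H_{XY}$ is regular.

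The words of H with min(b,r) ≤ m² form a regular language. It is the union of the sets
$$(L_1\cap\gamma\alpha\Sigma^*\bar\alpha)\bar\gamma\quad\text{and}\quad\gamma(L_2\cap\alpha\Sigma^*\bar\alpha\bar\gamma)$$
over |γ| ≤ m² and |α| = κ.

For any other word of H, read its path inwards from both ends. The first m² + 1 pairs form a free path, so some pair repeats, and that pair is an anchor. The word therefore lies in a set $uH_{XY}\bar u$, where |u| ≤ m² and u labels a free path from a (source, sink) pair to (X,Y). These finitely many regular sets are contained in H by Lemma 4. So H is regular. ∎

In particular, if H is regular, the line of a frame is blue-good iff it is red-good.

## 4. The algorithm

There are four tests. For each, I show that it holds if H is regular and that it can be evaluated in time $O(\kappa|\Sigma|m^2)$. I then show that together they imply regularity.

The following standard computations take linear time:

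- reachability and strongly connected components;
- the supremum of the lengths of paths leaving each vertex of a graph;
- for a map on a finite set and a target subset, the first and last time each orbit meets the target (process the cycles of the map, then the trees attached to them).

### Preprocessing

Compute the anchors. Compute the reachability relation of G by m searches.

The *stem graph* has nodes (Z,k), where Z is a pair and 0 ≤ k ≤ κ. Each edge Z → Z′ of the pair graph gives the following edges, with the same label:

- (Z,0) → (Z′,0) if Z is free;
- (Z,0) → (Z′,1) if Z is not free;
- (Z,k) → (Z′,k+1) for 1 ≤ k < κ.

A node ((X′,Y′),κ) is *terminal* if Y′ is reachable from X′ in G. The labels of paths from ((X,Y),0) to terminal nodes are exactly the stems of hairpins from X to Y. Call an anchor *live* if it has such a hairpin. One backward search finds all live anchors.

Delete the blue vertices of G. A strongly connected component of the result whose edges form one simple cycle is a *left cycle*. Define *right cycles* in the same way by deleting the red vertices. **The left cycles have total length at most m, and so do the right cycles.** Treat the two families as disjoint copies.

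For X on one of these cycles and t ∈ ℤ, let X + t be the vertex t steps further along the cycle. Let ω(X) be the infinite word read around the cycle from X.

Tabulate lcp(X,X′), the length of the longest common prefix of ω(X) and ω(X′), for all of the at most 4m² pairs. It is the first time the orbit of (X,X′) under (X,X′) ↦ (X+1,X′+1) meets a pair with different outgoing letters, or ∞. Tabulate the analogous lengths for reading backwards.

If (X,Y) is an anchor and X lies on a left cycle, then in every frame at (X,Y) the path U runs around that cycle. Hence $v^\omega=\omega(X)$.

### Test 1: simple cycles

*For every live anchor (X,Y), X lies on a left cycle and Y lies on a right cycle.*

**Necessity.** Take a frame at (X,Y) in which P is a hairpin. Then f ≡ 1, so its line is red-good. Let U′ be any nonempty closed path at X without blue vertices.

Red-goodness depends only on the part of a line from position $t_r-\kappa$ onwards. So for large i, the frame $(U,\ U'U^iP,\ W)$ also has a red-good line. This line must then be blue-good. As U′ has no blue vertex, its label is a prefix of $v^\omega$.

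Apply this to $(U')^{|U|}$. By (D), $(U')^{|U|}=U^{|U'|}$ as paths. Thus all such paths U′ have the same infinite power. Every edge of the component of X lies on one of them, and hence on a shortest one, which is a simple cycle. The claim for Y is the mirror image.

**Evaluation.** This is a table lookup for each anchor. From now on, assume that Test 1 holds.

### Test 2: periodic stems

*For every live anchor (X,Y), every hairpin from X to Y has a stem that is a prefix of ω(X).*

**Necessity.** This follows from Proposition 6 and Lemma 5(a),(c).

**Evaluation.** Restrict the stem graph to the nodes that are reachable from a live anchor at level 0 and can reach a terminal node. The test says that every path in this graph from a live anchor ((X,Y),0) spells a prefix of ω(X). Let h(N) be the supremum of the lengths of paths from a node N.

Assign one cycle vertex φ(N) to each node by a search from all live anchors. Start with φ((X,Y),0) = X. When N′ is first discovered from N, put φ(N′) = φ(N) + 1. Then check, for every edge $N\xrightarrow{a}N'$, that

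$$\omega(\varphi(N))\text{ begins with }a\quad\text{and}\quad \operatorname{lcp}(\varphi(N)+1,\varphi(N'))\ge h(N').$$

If these checks succeed, induction on length shows that every path from every N spells a prefix of ω(φ(N)). So the test holds.

Conversely, suppose the test holds. Prepending the search path to N shows that every path from N spells a prefix of ω(φ(N)). For an edge N → N′, every path from N′ therefore spells a common prefix of ω(φ(N)+1) and ω(φ(N′)). So the checks succeed.

Each check takes constant time.

### Test 3: lines whose periodic parts do not meet

For a left cycle C, define two sets of vertices of G.

- Bad(C) consists of the end vertices of the paths P with the following properties. P starts at some X ∈ C. The longest common prefix of its label and ω(X) has length ℓ < |P|. No position ≤ ℓ − κ of P is blue.
- Good(C) consists of the vertices Z for which there are an anchor (X,Y) with X ∈ C and a path from Z to Y with the following properties. Its last red position is κ, and the bar of its label is a prefix of ω(X).

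*The test requires Bad(C) ∩ Good(C) = ∅ for every left cycle C, and the mirror condition for every right cycle.*

**Necessity.** Suppose Z lies in both sets, and let (X,Y) be the anchor witnessing Z ∈ Good(C). Walk along C from X to the start of the path witnessing Z ∈ Bad(C), and then follow the two witnessing paths. This gives a frame at (X,Y) whose line is red-good but not blue-good. So H is not regular.

**Evaluation.** For Bad(C), search C × Q from the pairs (X,X). Move both components forward on the same letter, the first one along C. Carry a counter for the number of steps since the first blue vertex of the second component, with a special value for "none yet". Discard a state when this counter reaches κ.

From each reached state (X′,Z), follow every edge of G out of Z whose label differs from the first letter of ω(X′). The resulting vertices, closed under reachability in G, form Bad(C).

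For Good(C), search C × Q from all anchors in that set. Move the first component forward along C on a letter a, and the second backward on $\bar a$. Count the steps since the second component was first red, and record that component when the count is κ.

Both computations take time $O(\kappa|\Sigma||C|m)$. The sum over all C is $O(\kappa|\Sigma|m^2)$.

### Test 4: lines whose periodic parts meet

Call a left cycle C and a right cycle D *linked* if C × D contains an anchor. For X ∈ C and Y ∈ D, a *splice* of X and Y is a line with μ ≤ 0 ≤ λ whose vertex at position t is X + t for t ≪ 0 and Y + t for t ≫ 0.

*For all linked C, D and every splice of some X ∈ C and Y ∈ D, the test requires:*

*(i) The splice is blue-good iff it is red-good.*

*(ii) If it is good for both colours, ε ∈ {0,1}, and (X,Y+ε) is an anchor, then $2(t_r-\kappa)<\varepsilon<2(t_b+\kappa)$ is false.*

**Necessity.** Take any anchor in C × D. Cut the splice at a far-left occurrence of its first vertex and a far-right occurrence of its second. This shows that the splice is a shift of the line of a frame, which gives (i).

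For (ii), take a nonempty closed free path at (X,Y+ε). Its length ℓ is divisible by |C| and |D|. For large k, the segment [−kℓ, ε+kℓ] is the middle path of a frame at this anchor. By Lemma 5(a) and Proposition 6 it is a hairpin. Now apply Lemma 5(b), whose condition is invariant under shifts.

**Evaluation.** The label of a splice is determined by X and Y. To the left of 0 it is the label of C leading up to X, and to the right it is ω(Y). So λ and μ are given by the two lcp tables.

Write p(Z), q(Z) for the coordinates of a vertex Z. By (D), the first coordinate at t ≤ 0 is p(X+t), and the second coordinate at t ≥ 0 is q(Y+t). The remaining coordinates come from two orbits:

- Going right, start at (p(X),Y) and iterate $(p,Y')\mapsto(p\cdot a,\ Y'+1)$, where a is the first letter of ω(Y′). The point (p,Y′) represents the vertex (p,q(Y′)).
- Going left, start at (X,q(Y)) and iterate $(X',q)\mapsto(X'-1,\ q\cdot\bar a)$, where a is the first letter of ω(X′−1). The point (X′,q) represents the vertex (p(X′),q).

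These orbits always describe a bi-infinite path in G. It is a splice iff the first orbit meets a point (p(Y′),Y′) and the second meets a point (X′,q(X′)). In that case $t_b$ and $t_r$ are determined by the first and last times the two orbits meet blue and red vertices.

The two maps do not depend on the starting points, and they act on sets of size at most $n_1m$ and $n_2m$. Precompute all these hitting times. Each of the at most m² pairs (X,Y) then takes constant time.

### The tests imply regularity

Assume all four tests hold, and take a frame at $(X_0,Y_0)$ with f not identically 0. By Proposition 6, it suffices to show f ≡ 1.

Replacing P by some $U^iPW^j$ only shifts f, so we may assume P is a hairpin. The anchor is then live. By Test 1, $X_0$ and $Y_0$ lie on linked cycles C and D. By Test 2 and Lemma 5(c), the line is good for some colour. By mirror symmetry, assume it is red-good.

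*The line is also blue-good.* If μ ≤ λ, a shift of it is a splice, and Test 4(i) applies. Otherwise $0\le\lambda<\mu\le t_r-\kappa$. Let Z be the vertex at position $t_r-\kappa$. The segment $[t_r-\kappa,|P|]$ shows Z ∈ Good(C). If the line were not blue-good, the segment $[0,t_r-\kappa]$ would show Z ∈ Bad(C), contradicting Test 3.

*Every segment $U^iPW^j$ is a hairpin.* Suppose one, occupying [x,y], is not. By Lemma 5(b), the position t = ⌊(x+y)/2⌋ satisfies

$$\mu\le t_r-\kappa\le t<t_b+\kappa\le\lambda.$$

Shift the line so that t = 0. Then x ≤ 0 and x + y = ε ∈ {0,1}. The line is now the splice of $X=X_0-x$ and $Y=Y_0-y$.

Following the closed free path from $(X_0,Y_0)$ for −x = y − ε steps leads to (X,Y+ε). So this pair is an anchor. The inequalities of Lemma 5(b) now contradict Test 4(ii).

Thus H is regular iff all four tests hold. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

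Let $K_1,\dots,K_4\subseteq\Delta^*$ be regular. Let Σ consist of Δ, two new letters c and e, and a disjoint barred copy of all these letters. Write $[K]=cKe^\kappa e^*$, $\Omega=[\Delta^*]$ and $K'=\Delta^*\setminus K$. Define

$$L_1=[K_1]\,\bar e^{\kappa}\ \cup\ \Omega\,\overline{[K_3']},\qquad \overline{L_2}=[K_2']\,\overline\Omega\ \cup\ \Omega\,\overline{[K_4']}.$$

**Claim.** H is regular iff $K_1\cap K_2\cap K_3\cap K_4=\emptyset$.

*Proof.* For i, j ≥ κ put $\pi(u,i,j)=cue^i\bar e^j\bar u\bar c$. The right completions of $cue^i\bar e^\kappa$ are exactly the words π(u,i,j) with j ≤ i. A word of $\Omega\overline\Omega$ has no completion other than possibly itself, since $c$ and $\bar c$ occur only at its ends. Hence

$$H=H_0\cup\{\pi(u,i,j):u\in K_1,\ i\ge j\ge\kappa\},$$

where $H_0=(L_1\cup L_2)\cap\Omega\overline\Omega\cap\bigcup_{|\alpha|=\kappa}\alpha\Sigma^*\bar\alpha$ is regular. Moreover, $\pi(u,i,j)\in H_0$ iff $u\notin K_2\cap K_3\cap K_4$.

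If the intersection of all four languages is empty, then $H=H_0$. If it contains u, then π(u,i,j) ∈ H iff i ≥ j, so H is not regular. ∎

**(a)** Suppose $K_1$, $K_2$ and the reversals of $K_3$, $K_4$ have DFAs with O(n) states. Then so do $L_1$ and $\overline{L_2}$: run one DFA on the unbarred half, remember its answer, and run a second DFA on the barred half.

Now let $B_1,\dots,B_4$ be binary DFAs. Handle the empty word separately, and take $\Delta=\{0,1,a_3,a_4\}$. For i = 1, 2, let $K_i$ be the language accepted by $B_i$ when it ignores $a_3$ and $a_4$.

For i = 3, 4, make a list of the transitions of $B_i$ entering each state, and an extra list of all transitions entering final states. Define $K_i$ by the following DFA, which reads from right to left and holds a pointer into these lists.

- It starts at the head of the extra list.
- The letter $a_i$ advances the pointer, and the other new letter is ignored.
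- On a bit, it checks that the current transition has that label, and moves to the head of the list for that transition's source.
- It accepts if it ends in the list of the initial state. Any impossible move rejects.

This DFA has O(n) states. A nonempty binary word is accepted by $B_i$ iff some insertion of letters $a_i$ puts it in $K_i$. The insertions for i = 3 and i = 4 are independent. So $\bigcap K_i\ne\emptyset$ iff the $B_i$ accept a common nonempty word.

The construction takes linear time. For two DFAs take $K_2=K_4=\Delta^*$, which gives $L_2=\emptyset$.

**(b)** Given an NFA N, take $K_1=K_2=K_4=\Delta^*$ and $K_3'=L(N)$. Then $L_1$ has an NFA of polynomial size, $L_2=\emptyset$, and H is regular iff $L(N)=\Delta^*$. NFA universality is PSPACE-complete [9], which gives hardness.

For membership, use the fact that the problem for DFAs is in NL [4, Theorem 3.1]. Run that algorithm on the subset automata for $L_1$ and $\overline{L_2}$, computing each input bit on demand in polynomial space. This takes nondeterministic polynomial space, and Savitch's theorem applies. ∎

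## 6. Proof of Theorem 3

In this section a word π is identified with its source–sink path. Its *head* is its prefix of length b + κ, and its *tail* is its suffix of length r + κ, when these exist.

A word is in $\Lambda_L$ iff the bar of its head occurs entirely to the right of the head. The mirror statement holds for $\Lambda_R$ and the tail. In particular, b ≤ |π|/2 on $\Lambda_L$ and r ≤ |π|/2 on $\Lambda_R$. Let $T_K$ be the regular set of words with min(b,r) ≥ K.

Both $\Lambda_L$ and $\Lambda_R$ are effectively context-free, since a stack can match γα with $\bar\alpha\bar\gamma$. A finite transducer maps π to $0^{\min(b,|\pi|)}1^{\min(r,|\pi|)}$. By Parikh's theorem, we can therefore decide whether min(b,r) is bounded on a given context-free subset of Λ, and compute a bound if it is. The same holds for r on a context-free subset of $\Lambda_R$.

**Lemma 7.** Given K, regularity of $\Lambda\setminus T_K$ is decidable.

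*Proof.* Apart from finitely many words, the complement of $T_K$ is a finite union of regular sets S, each defined by prescribing the head or the tail. It suffices to decide regularity of each Λ ∩ S.

Suppose the head is prescribed. Then $\Lambda_L\cap S$ is regular, so it remains to consider the context-free language $\Lambda'=\Lambda_R\cap(S\setminus\Lambda_L)$. I claim that Λ′ is regular iff r is bounded on it, which is decidable.

If r is bounded, only finitely many tails occur, and Λ′ is regular. Suppose r is unbounded and Λ′ is regular. Then some word of Λ′ has a nonempty factor after its last red vertex that is a loop in both $\mathcal A_1$ and a DFA for Λ′. Pumping it gives words of $\Lambda_R$ with r > |π|/2, which is impossible. ∎

Put $d=(m^2)!$, $c_0=5m^2+2\kappa$ and $c=2c_0+(\kappa+2)d+\kappa$. A *template* is a source–sink path UVWV′U′ such that:

- V and V′ are closed paths of length d, and |U|, |U′| ≤ c;
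- UV has no blue vertex, and V′U′ has no red vertex;
- b(W) + κ and r(W) + κ are at most min(c,|W|).

Write $\pi(i,j)=uv^iw(v')^ju'$ for the label of $UV^iW(V')^jU'$.

**Lemma 8.** If Λ is regular, every π ∈ Λ with sufficiently large min(b,r) equals π(i,j) for some template.

*Proof.* By symmetry, let $\pi=\delta\gamma\alpha\beta\bar\alpha\bar\gamma\in\Lambda_R$ with |γ| = r. Cut each of δ, γ, β into blocks of length m² and a shorter remainder. In each block choose a nonempty closed subpath. In γ, choose it so that its mirror image in $\bar\gamma$ is also closed, and select that image too. This is possible by the pigeonhole principle on pairs of vertices.

We obtain a factorization
$$\pi=w_0v_1w_1\cdots v_tw_t$$
with $|w_i|\le c_0$ and with closed paths $v_i$ whose lengths divide d and are at most m². Repeating all the $v_i$ equally often keeps the word in $\Lambda_R$.

Let e be a positive multiple of d such that all e-th powers in the syntactic monoid of Λ are idempotent. We may then give the $v_i$ independent exponents from {1+e, 1+2e, …} and stay in Λ.

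Let $v_1,\dots,v_p$ be the loops strictly before the first blue vertex, and $v_q,\dots,v_t$ those strictly after the last red vertex. Both lists are nonempty. We have p < q, since otherwise pumping $v_q$ would make both b and r exceed half the length.

Give $v_1,\dots,v_p$ exponent M, give $v_t$ exponent N, and give the other loops exponent 1 + e. The word becomes
$$w_0\,S_M\,g\,v_t^N\,w_t,\qquad S_M=v_1^Mw_1\cdots v_p^M,$$
where g is independent of M and N. For N ≫ M, r exceeds half the length, so the word lies in $\Lambda_L$. Its head begins with $w_0S_M$. Hence $\overline{S_M}$ is a factor of $gv_t^Nw_t$.

So the label of $S_M$ has period d, except for at most $|gw_t|$ letters at each end. For large M, the runs $v_1^M$ and $v_p^M$ overlap this periodic part in at least d letters. They also have period d, so the whole label has period d.

The first d steps and the last d steps of $S_M$ are closed paths. By (D), the path $S_M$ itself has period d. As M ≡ 1 mod d, the path $S_1$ arises by deleting blocks whose lengths are divisible by d. So $S_1$ has period d too. Symmetrically, so does $v_qw_q\cdots v_t$.

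Take $U=w_0$ and $U'=w_t$. Let V be the first d steps of $S_1$, and let V′ be the last d steps of $v_qw_q\cdots v_t$. Let W be the middle of the path, including the incomplete copy and κ + 1 complete copies of each of V and V′.

The first blue vertex lies within $2c_0$ steps after $S_1$, and no later than the end of $v_q$. The mirror statement holds for the last red vertex. These facts give the required bounds on b(W) and r(W). ∎

**Lemma 9.** One can compute a regular language E ⊆ Λ such that, if Λ is regular, min(b,r) is bounded on Λ ∖ E.

*Proof.* Put c′ = 2c + (n+1)d and fix a template. The head of π(i,j) is $uv^ix$, where w = xz and |x| ≤ c. Let z′ be the suffix of z of length min(|z|,c′). Let $\theta_L(i,j)$ be the statement

$$\bar x\,\bar v^i\,\bar u\ \text{ is a factor of }\ z'(v')^ju'.$$

Define $\theta_R$ by mirror symmetry, and put $\theta=\theta_L\vee\theta_R$. This predicate is determined by a tuple of words of bounded length, the *type* of the template. There are finitely many types. Clearly θ(i,j) implies π(i,j) ∈ Λ. We need three further facts.

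*(1) If i, j > |w| + c and π(i,j) ∈ Λ, then θ(i,j) holds.*

By symmetry, suppose $\bar x\bar v^i\bar u$ occurs in $z(v')^ju'$. The run $\bar v^i$ overlaps $(v')^j$ in at least d letters. So the part of w that it covers is a suffix of a power of v′.

This part is shorter than c + (n+1)d. Otherwise w would end in $(v')^h$ with (h−n)d ≥ c. The states of $\mathcal A_1$ between successive copies of v′ reach a fixed point, because V′ is closed. They must therefore reach it within n copies. From then on $\mathcal A_1$ behaves as on V′ and meets no final state. This contradicts r(W) < c.

The whole occurrence thus lies in $z'(v')^ju'$, which proves (1).

*(2) For $i,j\ge i_0:=c+c'+1$, θ(i,j) is equivalent to θ(i+1,j+1).*

In any witnessing occurrence, the two runs overlap in at least d letters. Duplicate or delete d letters of this overlap. So in this range θ(i,j) = ψ(i−j) for a predicate ψ on ℤ.

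*(3) ψ is constant beyond a computable bound in each direction.*

Fix $i=i_0$ and let j grow. Then $\theta_R$ fails for reasons of length. The factors of $z'(v')^ju'$ of a fixed length ℓ do not change once j > ℓ, so $\theta_L$ stabilizes. The other direction is symmetric.

By (3), we can decide for each type whether ψ is identically true. Let E consist of all π(i,j) with $i,j\ge i_0$, over all templates of such types. There are finitely many choices of U, V, V′, U′. For each choice, the conditions on the path W concern only bounded initial and final parts. So E is effectively regular, and E ⊆ Λ.

Now suppose Λ is regular, with e as in Lemma 8. A word of Λ with sufficiently large min(b,r) equals some π(i,j). Since b ≤ id + 2c and r ≤ jd + 2c, we may assume $i,j\ge\max(e,i_0)$.

Then π(i+ke, j+ke) ∈ Λ for all k ≥ 0, so ψ(i−j) is true by (1). Also by (1), ψ has period e. By (3) it is constant, and hence identically true. So the word lies in E. ∎

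To decide regularity of Λ, compute E and test whether min(b,r) is bounded on the context-free language Λ ∖ E. If it is unbounded, Λ is not regular by Lemma 9.

Otherwise compute a K above the bound. Then $\Lambda\cap T_K=E\cap T_K$ is regular. So Λ is regular iff $\Lambda\setminus T_K$ is, and Lemma 7 decides this. This proves Theorem 3. ∎

## References

1. D. Cheptea, C. Martín-Vide, V. Mitrana. A new operation on words suggested by DNA biochemistry: hairpin completion. *Transgressive Computing*, 2006.
2. V. Diekert, S. Kopecki, V. Mitrana. On the hairpin completion of regular languages. *ICTAC*, 2009.
3. V. Diekert, S. Kopecki, V. Mitrana. Deciding regularity of hairpin completions of regular languages in polynomial time. arXiv:1108.2427. The time bounds were first presented by Diekert and Kopecki at CIAA 2010.
4. V. Diekert, S. Kopecki. It is NL-complete to decide whether a hairpin completion of regular languages is regular. arXiv:1101.4824.
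5. D. Chistikov, N. Rino. Intersecting dense automata. arXiv:2605.20421.
6. *Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors.* arXiv:2611.06231, Section 1.
7. F. Manea, C. Martín-Vide, V. Mitrana. Hairpin lengthening. *CiE*, 2010.
8. S. Kopecki. *Formal Language Theory of Hairpin Formations.* Dissertation, Universität Stuttgart, 2011.
9. A. Meyer, L. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. *SWAT*, 1972.
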